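\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{An Elementary Proof of Spatial Adaptation\\ for Localised Haar Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gach, Nickl and Spokoiny showed that a dyadic histogram with locally selected bin width, whose thresholds are calibrated on locally constant densities, adapts to inhomogeneous smoothness in sup-norm loss. We give a short, self-contained proof of their oracle inequality, of their two adaptation theorems and of the existence of admissible thresholds. It works with likelihood ratios instead of their logarithms and with square roots of bin counts, and it needs no empirical process theory. The remainder in the oracle inequality comes out smaller. The printed form of that inequality requires two corrections, and we show that neither can be avoided.
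\end{abstract}

\section{Introduction}

A density may be rough in some places and smooth in others, and then no single bin width serves a histogram well everywhere. Lepski \cite{lep} proposed to select the amount of smoothing by comparing estimators pairwise, and Lepski, Mammen, and Spokoiny \cite{lms} showed that doing so separately at each point yields spatial adaptation. Such comparisons involve a threshold. Spokoiny and Vial \cite{sv} calibrated it, in a Gaussian model, by requiring good behaviour when there is no bias, and carried this `propagation' property over to biased situations by a change of measure.

Gach, Nickl, and Spokoiny \cite{gns} developed this approach for an i.i.d.\ sample from a density $f_0$. Their main theorem bounds the expected weighted sup-norm distance between a variable-width histogram $\hat f_n$ and an oracle histogram. From it they deduce that $\hat f_n$ attains the local rate of convergence at all points at once. Related questions were later studied for confidence bands \cite{pr} and for Bayesian procedures \cite{rr}, but we know of no other proof of the results of \cite{gns}.

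The proofs in \cite{gns} have three technical parts. The likelihood ratio is bounded by centring its logarithm and expanding an exponential moment in a power series. The histograms are controlled by exponential and moment inequalities for empirical processes over VC-type classes, quoted from other papers. The propagation condition is verified through fourth, eighth and negative moments of the estimators.

The purpose of this article is to dispense with all three. The second moment of the likelihood ratio is exactly $(1+\Var_g(f_0/g))^n$, where $g$ is the locally constant approximation of $f_0$, and a Lipschitz bound compares this variance with the one used in \cite{gns}. Square roots of bin counts have sub-Gaussian tails with a universal constant, and on the square-root scale the random standardisations cancel, so that adaptation reduces to a triangle inequality. Finally, under a locally constant density all relevant tests accept on a single event of high probability, and off that event a deterministic bound suffices.

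We keep from \cite{sv,gns} the distinction between selecting a level below or above the oracle level, and the use of the Cauchy--Schwarz inequality to change measure. The saving is therefore moderate for the oracle inequality itself, and largest for the adaptation theorems and the thresholds. The binomial tail bound is due to Okamoto \cite{oka}, and we include its proof. Applying such a bound bin by bin is standard.

Theorem 1 of \cite{gns} cannot be proved exactly as printed. One hypothesis used in its proof is left unstated, and one step of that proof interchanges two standardisations. We prove the inequality for the same estimator in two corrected forms, and give a counterexample to the printed one. Theorems 2 and 3 and Lemma 1 of \cite{gns} need no correction and are obtained in full. All references to \cite{gns} are to the arXiv version of January 2012.

\section{Propagation and uniform spatial adaptation}

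For $j\ge0$ and $0\le k<2^j$ put $I_{j,k}=(k2^{-j},(k+1)2^{-j}]$, and let $I_j(x)=I_{j,k(x)}$ be the interval of level $j$ containing $x\in(0,1]$. Suprema in $x$ are over $(0,1]$. For a density $f$ on $\mathbb R$ write
\[
\bar f(j,x)=2^j\int_{I_j(x)}f ,
\]
and let $K_{j,x}(f)$ be the density equal to $\bar f(j,x)$ on $I_j(x)$ and to $f$ elsewhere. The bounded densities that are constant on $I_{j,k}$ form the set $V_{j,k}$.

\subsection{The histograms}

We observe $n\ge2$ independent variables $X_1,\dots,X_n$ with density $f_0$. As in \cite{gns}, $f_0$ is always bounded, and bounded away from zero on $(0,1]$. Fix $d>0$ and a finest level $J=J_n$ (called $j_{\max}$ in \cite{gns}) with $2^{-J}\ge d(\log n)^2/n$. The $2^J$ intervals of level $J$ are called \emph{cells}. With $N_j(x)$ the number of observations in $I_j(x)$, set
\[
f_n(j,x)=\frac{2^j}{n}N_j(x),\qquad w_j=\sqrt{\frac{n2^{-j}}{\log n}} .
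\]
By these definitions, and since the intervals are nested,
\begin{equation}\label{nest}
w_j^2f_n(j,x)=\frac{N_j(x)}{\log n},\qquad 0\le f_n(l,x)\le2^{l-j}f_n(j,x)\quad(l\ge j).
\end{equation}
For $0<\delta\le1$ let $n_0=n_0(\delta,d)$ be the least $n\ge4$ with $d\delta\log n\ge81$. Then
\begin{equation}\label{n0}
w_j\ge9/\sqrt\delta\quad(j\le J)\qquad\text{and}\qquad2^J\le n\qquad\text{for }n\ge n_0 .
\end{equation}

\subsection{Selection of the resolution level}

Given a threshold $\zeta_n\ge0$, put $z=\zeta_n/\sqrt{\log n}$. A level $j\le J$ is \emph{accepted} at $x$ if
\begin{equation}\label{test}
w_l\,|f_n(l,x)-f_n(j,x)|\le z\sqrt{f_n(j,x)}\qquad\text{for all }j<l\le J .
\end{equation}
Level $J$ is always accepted. Let $\hat j_n(j,x)$ be the smallest accepted level that is at least $j$, and let $\hat f_n(j,x)=f_n(\hat j_n(j,x),x)$. The estimator of \cite{gns} is $\hat f_n(x)=\hat f_n(0,x)$, and its level is $\hat j_n(x)=\hat j_n(0,x)$.

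\subsection{Calibration of the thresholds}

Let $1/s_n(j,x)$ equal $f_n(j,x)^{-1/2}$ if $f_n(j,x)>0$, and $0$ otherwise. Define
\[
D_j(x)=w_j\,\frac{|\hat f_n(j,x)-f_n(j,x)|}{s_n(j,x)} .
\]
As a function of $x$ this is constant on each cell.

\begin{condition}\label{up}
Let $\alpha>0$ and $\mathcal F_{j,k}\subseteq V_{j,k}$. The uniform propagation condition $\mathrm{UP}(\alpha,\mathcal F_{j,k})$ holds at sample size $n$ if
\[
E_g\max_{j\le l\le J}D_l(x)^2\le\frac{\alpha}{n4^J}
\]
for all $j\le J$, $0\le k<2^j$, $x\in I_{j,k}$ and $g\in\mathcal F_{j,k}$.
\end{condition}

This is Condition 1 of \cite{gns}, where a further supremum over the cell of $x$ appears but has no effect. The next result is Lemma 1 of \cite{gns} with explicit constants.

\begin{lemma}\label{thr}
Let $\mathcal F_{j,k}(\delta,M)$ consist of those $g\in V_{j,k}$ with $g\ge\delta$ on $(0,1]$ and $\|g\|_\infty\le M$. If $n\ge n_0(\delta,d)$ and
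\[
\zeta_n\ge\max(18,\alpha^{-3/2})\sqrt{\log n},
\]
then $\mathrm{UP}(\alpha,\mathcal F_{j,k}(\delta,M))$ holds.
\end{lemma}

\subsection{Small bias and the oracle level}

Given numbers $\Delta_{j,x}\ge0$ and $\Delta>0$, the oracle level is
\begin{equation}\label{oracle}
j^*(x)=\min\{j\le J:\ n\Delta_{j,x}\le\Delta\log n\}.
\end{equation}
As in \cite{gns}, statements involving $j^*$ presuppose that this set is nonempty for every $x$. We abbreviate
\[
w^*(x)=w_{j^*(x)},\qquad f_n^*(x)=f_n(j^*(x),x),\qquad g_x=K_{j^*(x),x}(f_0).
\]
The ratio $f_0/K_{j,x}(f_0)$ is understood to be $1$ outside $I_j(x)$.

\begin{condition}\label{sb}
For all $j\le J$ and $0<x\le1$,
\[
\Var_{K_{j,x}(f_0)}\log\frac{f_0}{K_{j,x}(f_0)}\le\Delta_{j,x}.
\]
\end{condition}

In \cite{gns} the $\Delta_{j,x}$ are also required to be monotone in $j$, which we shall not need.

\subsection{Main results}

We begin with the oracle inequality.

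\begin{theorem}\label{main}
Let $n\ge2$. Assume Conditions \ref{up} and \ref{sb}, and that $g_x\in\mathcal F_{j^*(x),k(x)}$ for every $x$. Let $U\ge\sup_x\|\log(f_0/g_x)\|_\infty$. Then
\begin{equation}\label{oi1}
E_{f_0}\sup_x\,w^*(x)\frac{|\hat f_n(x)-f_n^*(x)|}{s_n(j^*(x)\wedge\hat j_n(x),x)}
\le\frac{\zeta_n}{\sqrt{\log n}}+\sqrt{\frac\alpha n}\,n^{\Delta e^{2U}/2}
\end{equation}
and, with $\rho_n=\zeta_nE_{f_0}\sup_x(1\vee N_{j^*(x)}(x))^{-1/2}$,
\begin{equation}\label{oi2}
E_{f_0}\sup_x\,w^*(x)\frac{|\hat f_n(x)-f_n^*(x)|}{s_n(j^*(x),x)}
\le(1+\rho_n)\frac{\zeta_n}{\sqrt{\log n}}+\sqrt{\frac\alpha n}\,n^{\Delta e^{2U}/2}.
\end{equation}
\end{theorem}

\begin{remark}\label{rho}
If $f_0\ge\delta$ on $(0,1]$ and $n\ge n_0$, Proposition \ref{conc} below gives $\sqrt{N_j(x)}\ge\frac23\sqrt{d\delta}\log n$ for all $j\le J$ and all $x$, with probability at least $1-4n^{-8}$. Hence
\[
\rho_n\le\zeta_n\Big(\frac{3}{2\sqrt{d\delta}\,\log n}+4n^{-8}\Big),
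\]
which is $O((\log n)^{-1/2})$ for thresholds of order $\sqrt{\log n}$.
\end{remark}

\begin{remark}\label{printed}
Theorem 1 of \cite{gns} is printed as \eqref{oi2} without $\rho_n$, with the larger exponent $\Delta e^{4U}$, and without the hypothesis on $g_x$. That hypothesis is used in its proof, where Condition \ref{up} is applied to $g_x$. It holds automatically in Theorems \ref{adapt} and \ref{hold} below. The term $\rho_n$ arises because, when $\hat j_n(x)<j^*(x)$, the test \eqref{test} standardises by $\hat f_n(x)$ and not by $f_n^*(x)$. Section \ref{nec} shows that both corrections are necessary.

Alternatively one may change the estimator, putting $f_n(l,x)$ under the root in \eqref{test}. Under the hypotheses of Theorem \ref{main}, the proof of \eqref{oi1} then gives \eqref{oi2} with $\rho_n$ omitted.
\end{remark}

The next theorem is the uniform spatial adaptation result.

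\begin{theorem}\label{adapt}
Let $f_0\ge\delta>0$ on $(0,1]$ and $\|f_0\|_\infty\le M$. Suppose that $\zeta_n=O(\sqrt{\log n})$ and that $\mathrm{UP}(\alpha,\mathcal F_{j,k}(\delta,M))$ holds for all large $n$. Define $j^*$ by \eqref{oracle} with $\Delta\le1$ and any numbers
\begin{equation}\label{bias}
\Delta_{j,x}\ge\delta^{-1}2^{-j}\|f_0-K_{j,x}(f_0)\|_\infty^2 .
\end{equation}
Then
\[
\sup_x\sqrt{\frac{n2^{-j^*(x)}}{\log n}}\,|\hat f_n(x)-f_0(x)|=O_{\Pr_{f_0}}(1).
\]
\end{theorem}

Theorem 2 of \cite{gns} is the case in which $\Delta<1/2$ and $\Delta_{j,x}$ is $M/\delta\ge1$ times the right side of \eqref{bias}.

For $0<t\le1$ let $\mathcal C(t,x,L,\eta)$ be the set of functions $f$ with $\|f\|_\infty\le L$ and $|f(y)-f(x)|\le L|y-x|^t$ whenever $|y-x|\le\eta$. The following consequence contains Theorem 3 of \cite{gns}.

\begin{theorem}\label{hold}
Let $f_0$, $\zeta_n$ and $\Delta$ be as in Theorem \ref{adapt}. Suppose $f_0\in\mathcal C(t(x),x,L(x),\eta(x))$ for every $x$, where $t,L,\eta$ are bounded and bounded away from zero. Then \eqref{bias} holds for $\Delta_{j,x}=c(x)2^{-j(2t(x)+1)}$ with some bounded function $c$. If, for some such $c$, the level $j^*$ is defined for all large $n$, then
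\[
\sup_x\Big(\frac n{\log n}\Big)^{t(x)/(2t(x)+1)}|\hat f_n(x)-f_0(x)|=O_{\Pr_{f_0}}(1).
\]
\end{theorem}

Since $\inf_xt(x)>0$, the level $j^*$ is indeed defined for large $n$ when $2^J$ is of order $n/(\log n)^2$.

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}

Put $R=\sup_xD_{j^*(x)}(x)$. Omitting the argument $x$, we have
\begin{equation}\label{path}
w^*|\hat f_n-f_n^*|\le
\begin{cases}
z\sqrt{\hat f_n}&\text{if }\hat j_n<j^*,\\[2pt]
R\sqrt{f_n^*}&\text{if }\hat j_n\ge j^*.
\end{cases}
\end{equation}
The first line is \eqref{test}. The second holds because in that case $\hat f_n(x)=\hat f_n(j^*(x),x)$; if $f_n^*=0$, both sides vanish by \eqref{nest}. Thus the supremum in \eqref{oi1} is at most $z+R$.

In a given cell choose a point $y$ at which $j^*$ is smallest, and put $g=g_y$ and $r=f_0/g$. The variable $S=\max_{j^*(y)\le l\le J}D_l(y)$ dominates $D_{j^*(x)}(x)$ throughout the cell. Since $E_gr=1$, the Cauchy--Schwarz inequality, independence and Condition \ref{up} give
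\[
E_{f_0}S=E_g\Big[S\prod_{i=1}^nr(X_i)\Big]\le2^{-J}\sqrt{\frac\alpha n}\,(1+\Var_gr)^{n/2}.
\]
Summing over the $2^J$ cells yields
\begin{equation}\label{R}
E_{f_0}R\le\sqrt{\frac\alpha n}\,e^{nv/2},\qquad v=\sup_x\Var_{g_x}\frac{f_0}{g_x}.
\end{equation}
If $|Y|\le U$, then $\Var e^Y\le E(e^Y-e^{EY})^2\le e^{2U}\Var Y$ by the mean value theorem. Taking $Y=\log(f_0/g_x)$ and using Condition \ref{sb} and \eqref{oracle}, we get $nv\le e^{2U}\Delta\log n$. This proves \eqref{oi1}.

For \eqref{oi2} only points with $\hat j_n<j^*$ and $f_n^*>0$ need attention. There \eqref{path} gives $w^*\big|\sqrt{\hat f_n}-\sqrt{f_n^*}\big|\le z$, so that by \eqref{nest}
\[
\frac{w^*|\hat f_n-f_n^*|}{\sqrt{f_n^*}}\le z\sqrt{\frac{\hat f_n}{f_n^*}}\le z\Big(1+\frac{\zeta_n}{\sqrt{N_{j^*}}}\Big).
\]
The left side of \eqref{oi2} is therefore at most $z(1+\rho_n)+E_{f_0}R$. \qed

\subsection{Proof of Theorems \ref{adapt} and \ref{hold}}

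Let $n\ge n_0$ be large enough for Condition \ref{up} to hold. Averaging preserves the bounds $\delta$ and $M$, so $g_x\in\mathcal F_{j^*(x),k(x)}(\delta,M)$. Hence \eqref{path} and \eqref{R}, which did not use Condition \ref{sb}, are available. By \eqref{oracle}, \eqref{bias} and $\Delta\le1$,
\begin{equation}\label{b}
w^*(x)\|f_0-g_x\|_\infty\le\sqrt\delta .
\end{equation}
Therefore
\[
\Var_{g_x}\frac{f_0}{g_x}=\int_{I_{j^*(x)}(x)}\frac{(f_0-g_x)^2}{g_x}\le\frac{2^{-j^*(x)}}{w^*(x)^2}=\frac{\log n}n,
\]
and \eqref{R} gives $E_{f_0}R\le\sqrt\alpha$.

Now take square roots. On the event $\Omega_{f_0}$ of Proposition \ref{conc}, for every $x$,
\begin{align*}
w^*(x)\Big|\sqrt{\hat f_n(x)}-\sqrt{f_n^*(x)}\Big|&\le z+R&&\text{by \eqref{path}},\\
w^*(x)\Big|\sqrt{f_n^*(x)}-\sqrt{g_x(x)}\Big|&\le3&&\text{by \eqref{good}},\\
w^*(x)\Big|\sqrt{g_x(x)}-\sqrt{f_0(x)}\Big|&\le1&&\text{by \eqref{b}}.
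\end{align*}
Put $Z=z+R+4$. Adding the three lines and using $w^*\ge1$ and $f_0\le M$, we obtain
\[
\sup_xw^*(x)|\hat f_n(x)-f_0(x)|\le Z(2\sqrt M+Z)\qquad\text{on }\Omega_{f_0}.
\]
Since $E_{f_0}Z=O(1)$ and $\Pr_{f_0}(\Omega_{f_0})\to1$, Theorem \ref{adapt} follows.

For Theorem \ref{hold} put $L_0=\sup L/\min(1,\inf\eta)$. Then $|f_0(y)-f_0(x)|\le L_0|y-x|^{t(x)}$ for all $y$; when $|y-x|>\eta(x)$ this follows from $0\le f_0\le L(x)$. Hence $\|f_0-K_{j,x}(f_0)\|_\infty\le2L_02^{-jt(x)}$, and $c=4L_0^2/\delta$ satisfies \eqref{bias}. For any admissible $c$, minimality in \eqref{oracle} gives
\[
2^{j^*(x)}\le A\,(n/\log n)^{1/(2t(x)+1)},\qquad A=2\max(1,\sup c/\Delta).
\]
So $w^*(x)\ge A^{-1/2}(n/\log n)^{t(x)/(2t(x)+1)}$, and Theorem \ref{adapt} applies. \qed

\subsection{Proof of Lemma \ref{thr}}

Fix $g\in\mathcal F_{j,k}(\delta,M)$ and $x\in I_{j,k}$, and write $a_i=f_n(i,x)$. For $i\ge j$ we have $\bar g(i,x)=g(x)$. On the event $\Omega_g$ of Proposition \ref{conc} it follows that, for $j\le i<l\le J$,
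\[
w_l|a_l-a_i|=w_l|\sqrt{a_l}-\sqrt{a_i}|\,(\sqrt{a_l}+\sqrt{a_i})\le6\cdot3\sqrt{a_i}\le z\sqrt{a_i}.
\]
Thus on $\Omega_g$ every level $i\ge j$ is accepted, and $D_i(x)=0$.

For every sample, \eqref{nest} and \eqref{n0} give
\[
w_l|a_l-a_i|\le w_i|a_l-a_i|\le nw_ia_i\le n^{3/2}\sqrt{a_i}.
\]
If $n<1/\alpha$, then $z\ge n^{3/2}$, so these levels are always accepted and there is nothing to prove. If $n\ge1/\alpha$, the same display gives $D_i(x)\le n^{3/2}$, whence
\[
E_g\max_{j\le i\le J}D_i(x)^2\le n^3\cdot4n^{-8}\le n^{-4}\le\frac{\alpha}{n4^J}.
\]
This is Condition \ref{up}. \qed

\subsection{A uniform bound for square roots of bin counts}

The following is the only concentration result used in this article.

\begin{proposition}\label{conc}
Let $f$ be a density with $f\ge\delta>0$ on $(0,1]$, and let $n\ge n_0(\delta,d)$. There is an event $\Omega_f$ with $\Pr_f(\Omega_f)\ge1-4n^{-8}$ on which, for all $j\le J$ and all $x$,
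\begin{equation}\label{good}
w_j\Big|\sqrt{f_n(j,x)}-\sqrt{\bar f(j,x)}\Big|\le3
\qquad\text{and}\qquad
\frac23\le\sqrt{\frac{f_n(j,x)}{\bar f(j,x)}}\le\frac43 .
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be binomial with $n$ trials and mean $\mu>0$. For $s>0$ we have $Es^N=(1+\mu(s-1)/n)^n\le e^{\mu(s-1)}$ and $-\log s\le1/s-1$. Hence
\[
Es^{N-s^2\mu}\le e^{\mu(s-1)+s^2\mu(1/s-1)}=e^{-\mu(s-1)^2}.
\]
For $u>0$, Markov's inequality with $s=1\pm u/\sqrt\mu$ gives Okamoto's bound
\[
\Pr\big(|\sqrt N-\sqrt\mu|>u\big)\le2e^{-u^2},
\]
the lower deviation being impossible if $u\ge\sqrt\mu$. Apply this with $u=3\sqrt{\log n}$ to the counts of the fewer than $2^{J+1}\le2n$ intervals of level at most $J$. In view of \eqref{nest}, this gives the first part of \eqref{good} with the stated probability. The second part follows because $3/w_j\le\sqrt\delta/3$ by \eqref{n0}.
\end{proof}

\subsection{Necessity of the two corrections}\label{nec}

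This subsection justifies Remark \ref{printed} and is not used in the proofs above.

\emph{The hypothesis on $g_x$.} If all $\mathcal F_{j,k}$ are empty, then $\zeta_n=0$ satisfies Condition \ref{up} for every $\alpha$. Take $f_0=1_{(0,1]}$, $\Delta_{j,x}=0$ and $J\ge1$. Then $\hat f_n(x)=f_n(J,x)$ and $f_n^*=1$, so the left side of \eqref{oi2} is positive and independent of $\alpha$. The printed bound tends to zero with $\alpha$.

\emph{The term $\rho_n$.} Take $d=\alpha=1$, $\Delta=1/4$ and $\zeta_n=18\sqrt{\log n}$, and let $n$ be large. By Lemma \ref{thr}, $\mathrm{UP}(1,\mathcal F_{j,k}(1/2,2))$ holds. Choose $J$ so that $m=n2^{-J}$ lies in $[(\log n)^2,2(\log n)^2)$, and put
\[
q=\lceil m-\zeta_n\sqrt m\rceil,\qquad\varepsilon=1-q/m .
\]
Then $\zeta_n-m^{-1/2}<\varepsilon\sqrt m\le\zeta_n$, so $\varepsilon\to0$ and $\varepsilon\zeta_n\ge200$ for large $n$.

Let $f_0$, which depends on $n$, equal $1-\varepsilon$ and $1+\varepsilon$ on alternate cells and vanish outside $(0,1]$. Let $\Delta_{j,x}=8\cdot2^{-j}\varepsilon^2$ for $j<J$ and $\Delta_{j,x}=0$ otherwise. This is the choice in Lemma 2 of \cite{gns}, and Condition \ref{sb} holds because $|\log(1\pm\varepsilon)|\le2\varepsilon$. For $j<J$ we have $n\Delta_{j,x}\ge16m\varepsilon^2>\Delta\log n$. Thus $j^*\equiv J$ and $g_x=f_0\in\mathcal F_{J,k(x)}(1/2,2)$. With $U=0$ the printed bound is $18+n^{-1/4}$.

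With probability $1-o(1/n)$, some cell contains exactly $q$ observations. To see this, let the sample size be Poisson with mean $n$. The counts of the $2^{J-1}$ cells of height $1-\varepsilon$ are then independent Poisson variables with mean $q$. By Stirling's formula, a Poisson variable with integer mean $p\ge1$ equals $p$ with probability at least $1/(e\sqrt p)$. Conditioning on the sample size being $n$, the probability that no count equals $q$ is at most
\[
e\sqrt n\,\Big(1-\frac1{e\sqrt m}\Big)^{2^{J-1}}=o(1/n).
\]

Let $x$ lie in such a cell, and suppose that $\Omega_{f_0}$ occurs. Almost surely $f_n(0,x)=1$. By \eqref{good}, $w_l|f_n(l,x)-1|\le7$ for $l<J$, while $w_J|f_n(J,x)-1|=w_J\varepsilon\le18$. So level $0$ is accepted at $x$, $\hat f_n(x)=1$, and
\[
w_J\frac{|\hat f_n(x)-f_n^*(x)|}{s_n(J,x)}
=\frac{\varepsilon\sqrt m}{\sqrt{(1-\varepsilon)\log n}}
\ge\frac{(\zeta_n-m^{-1/2})(1+\varepsilon/2)}{\sqrt{\log n}}
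\ge18+\frac2{\sqrt{\log n}} .
\]
For large $n$ the left side of \eqref{oi2} is therefore at least $18+(\log n)^{-1/2}$, which exceeds the printed bound. The order of $\rho_n$ in Remark \ref{rho} thus cannot be improved in general.

\end{document}
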